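\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bap}{\bar{\fp}}
\newcommand{\baq}{\bar{\fq}}
\newcommand{\Gal}{\mathrm{G}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the Neukirch-Uchida theorem for stable sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ivanov's theorem that a totally imaginary Galois number field $K$ is determined by the group $\Gal_{K,S}$, for suitable stable sets of primes $S$. The proof does not reconstruct the decomposition groups. We take a Kummer extension of one field, ramified at a chosen prime, and look where the corresponding extension of the other field ramifies. This gives a linear relation between Frobenius elements, and a count of $\bZ_p$-extensions finishes the argument. Only textbook results are quoted, and several of the original hypotheses are not needed.
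\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Ivanov (\cite{Iv3} Theorem 1.1), which extends Neukirch's theorem on absolute Galois groups (\cite{Ne} Theorem 2) to the Galois groups $\Gal_{K,S}$ with ramification restricted to a stable set $S$. Stability says that the density of $S$ stays away from zero in the tower $K_S/K$. The condition $(\dagger)_\ell$ ensures the same after adjoining the $\ell$-th roots of unity. Both notions are defined in Section \ref{sec:stable}. We prove the theorem in the following form.

\begin{thm}\label{thm:main}
Let $S_1$ and $S_2$ be sets of primes of number fields $K_1$ and $K_2$. Suppose that
\begin{itemize}
\item[(A)] $K_1/\bQ$ is Galois and $K_1$ has no real prime,
\item[(B)] $S_1$ has positive upper Dirichlet density, and $S_2$ satisfies $(\dagger)_\ell$ for almost all $\ell$,
\item[(C)] for $i=1,2$, the set $S_i$ contains all primes of $K_i$ over some rational prime $p_i$.
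\end{itemize}
Then $\Gal_{K_1,S_1}\cong\Gal_{K_2,S_2}$ implies $K_1\cong K_2$.
\end{thm}

The hypotheses of \cite{Iv3} are (A) together with the following: both sets are $2$-stable and satisfy $(\dagger)_\ell$ for almost all $\ell$; condition (C) holds with two different odd choices of $p_1$; and $p_2$ is odd, with $(\dagger)_{p_2}$ holding for both sets. A stable set has positive upper density, so Theorem \ref{thm:main} contains Ivanov's theorem. Nothing is assumed about the archimedean primes in $S_2$.

Earlier proofs first establish a local correspondence, that is, a bijection between the decomposition groups of the two fields. For this, \cite{Iv3} uses two results of \cite{Iv2} (realization of local extensions, and vanishing of Tate-Shafarevich groups in a limit), the subgroup structure of Demushkin groups, and a study of intersections of decomposition groups. It then needs a uniform bound in towers and the torsion-freeness of $\Gal_{K,S_p}(p)$, for two primes $p$. Shimizu \cite{Sh1}, \cite{Sh2} has results under other hypotheses, which also cover fields that are not Galois. He recovers the cyclotomic character from Iwasawa modules, deduces the local correspondence from \cite{Iv1}, and obtains the local invariants from a theorem of Chenevier and Clozel \cite{CC}, which rests on automorphic forms.

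We use none of these results. Let $p=p_1$, let $\fp\in S_1$, and let $\pi$ generate a power of $\fp$. The given isomorphism turns $K_1(\mu_{p^\infty},\pi^{1/p^\infty})$ into an extension of $K_2$. By Hermite's theorem, for almost all $\fp$ this extension ramifies at some prime $\fq$ outside a fixed finite set. This one fact shows both that the decomposition group of $\fq$ has the full $p$-part and that the cyclotomic characters of the two fields agree on it. So Neukirch's Brauer group argument applies with coefficients $\mu_{p^\infty}$, for which there is no Tate-Shafarevich obstruction. It puts the decomposition group of $\fq$ inside that of $\fp$. We never need to know that this inclusion is an equality, that $\fq$ is unique, or that local degrees are preserved, because a trace argument (Lemma \ref{lm:trace}) works without them.

Several ingredients come from earlier work. Lemma \ref{lm:wild} is a weak form of \cite{Iv2} Theorem 5.1(A), proved here directly from the density bound underlying that paper. Lemma \ref{lm:neukirch} is the argument of \cite{Ne} Theorem 1. That the cyclotomic character removes the obstruction to it, and that Kummer extensions supply tame inertia, was observed in \cite{Iv1} (Section 3.3 and Lemma 2.3). Playing infinitely many tame primes against a finitely generated object is the idea behind the recovery of the cyclotomic character in \cite{ST} and \cite{Sh1}, and one-sided matchings of primes go back to Uchida \cite{Uc}. Lemma \ref{lm:rank} is the count in \cite{Iv3} Section 4.2. Comparing Frobenius elements in $\bZ_p$-extensions of a common Galois closure is due to Shimizu (\cite{Sh1} Section 3; cf.\ also \cite{Sh3} (3.1)). Our contribution is the direct route to Proposition \ref{prop:match}, and the trace argument which makes that proposition sufficient.

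\subsection*{Notation}

Galois groups are written $\Gal_{M/L}$, and absolute Galois groups $\Gal_L$. For a set $S$ of primes of a number field $K$, the field $K_S$ is the largest extension of $K$ unramified outside $S$, and $\Gal_{K,S}=\Gal_{K_S/K}$. A prime $\bap$ of $K_S$ has decomposition group $D_{\bap}\subseteq\Gal_{K,S}$. We write $S_f$ for the finite primes in $S$, $S(L)$ for the primes of $L$ over $S$, and $S_p$ for the primes over a rational prime $p$. A prime $v$ over $\ell$ has norm $\Nm v=\ell^{f_v}$ and arithmetic Frobenius $\Frob_v$. The Dirichlet density on $L$ is $\delta_L$, and the upper density is
\[ \bar\delta_L(S)=\limsup_{s\to1^+}\ \Big(\sum_{v\in S_f(L)}\Nm v^{-s}\Big)\Big/\log\frac1{s-1}. \]
If a finite union has positive upper density, then so does one of its members. Subgroups of profinite groups are closed, homomorphisms are continuous, and ``almost all'' means ``all but finitely many''.

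We freely use class field theory, the theorems of Chebotarev and Hermite, and the structure of tame local Galois groups. Two further standard facts, \cite{NSW} 8.3.11 and 10.3.20, are stated where they are needed.

\subsection*{An outline of the paper}

Section \ref{sec:stable} contains our only use of the condition $(\dagger)_\ell$. In Section \ref{sec:match} we attach a prime of $K_2$ to almost every prime in $S_1$. Theorem \ref{thm:main} is proved in Section \ref{sec:field}.

\section{Stable sets}\label{sec:stable}

\begin{Def}[\cite{Iv3} Definition 2.1]
Let $\mathcal L/K$ be an algebraic extension and $\lambda>1$. A set $S$ of primes of $K$ is \textbf{$\lambda$-stable for $\mathcal L/K$} if there are $S_0\subseteq S$ and $a>0$ with $a\le\delta_L(S_0)<\lambda a$ for all sufficiently large finite subextensions $L/K$ (that is, all those containing a fixed one). It is \textbf{stable for $\mathcal L/K$} if this holds for some $\lambda$. When $\mathcal L$ is not mentioned, it is $K_S$. Condition $(\dagger)_\ell$ asks that $S$ be $\ell$-stable if $\mu_\ell\subseteq K_S$, and stable for $K_S(\mu_\ell)/K$ otherwise.
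\end{Def}

Since $\bar\delta_L(S)\le[L:K]\,\bar\delta_K(S)$, a stable set has positive upper density. In both cases of $(\dagger)_\ell$, the set $S$ is stable for $K_S(\mu_\ell)/K$. Hence $(\dagger)_\ell$ gives an $a>0$ with
\begin{equation}\label{eq:density}
\bar\delta_{L(\mu_\ell)}(S)\ge a\quad\text{for all sufficiently large finite subextensions $L$ of $K_S/K$.}
\end{equation}
This lets us detect residue characteristics.

\begin{lm}\label{lm:wild}
Let $S$ satisfy $(\dagger)_\ell$, and let $\baq\in S(K_S)$ be a prime over $\ell$ with $D_{\baq}$ infinite. Then $D_{\baq}$ does not embed into the Galois group of any Galois extension of a local field of residue characteristic different from $\ell$.
\end{lm}

\begin{proof}
In such a Galois group, wild inertia has order prime to $\ell$ and the tame quotient is an extension of two procyclic groups. So $(\bZ/\ell\bZ)^3$ is not a subquotient of it. We show that $(\bZ/\ell\bZ)^3$ is a subquotient of $D_{\baq}$.

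Take $L$ as in \eqref{eq:density} and put $w=\baq|_L$. Let $A\subseteq L^\times/L^{\times\ell}$ be the finite group of classes whose valuation is divisible by $\ell$ at every finite prime $v\ne w$. Let $V\subseteq A$ consist of the classes which are local $\ell$-th powers at every $v\in S_f(L)\smallsetminus\{w\}$. As $A$ is finite, $V$ is already cut out by the conditions at a finite set $T$ of these primes. The extension $L(\mu_\ell,V^{1/\ell})/L(\mu_\ell)$ has degree $|V|$, because $[L(\mu_\ell):L]$ is prime to $\ell$. Almost all primes over $S$ split completely in it, so $|V|\le1/a$ by Chebotarev's theorem.

Let $J$ be the id\`ele group of $L$, and let $U_v$ be the unit group of $L_v$, with $U_v=L_v^\times$ for archimedean $v$. The open subgroup
\[ W=L^\times\cdot J^\ell\cdot\prod_{v\notin T\cup\{w\}}U_v \]
of $J$ has a class field $M/L$, which is abelian of exponent dividing $\ell$ and lies in $K_S$. Let $y\in L_w^\times\cap W$, and write $y=xz^\ell u$ accordingly. The components away from $w$ show that the class of $x$ lies in $V$. The component at $w$ shows that $y\equiv x$ modulo $L_w^{\times\ell}$. Thus the decomposition group of $w$ in $M/L$, which is the image of $L_w^\times$ in $J/W$, has order at least
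\[ |L_w^\times/L_w^{\times\ell}|\,/\,|V|\ \ge\ a\,\ell^{[L_w:\bQ_\ell]}. \]
This group is an elementary abelian subquotient of $D_{\baq}$. As $D_{\baq}$ is infinite, we can choose $L$ with $[L_w:\bQ_\ell]$ as large as we like.
\end{proof}

\section{Matching primes at the boundary}\label{sec:match}

\subsection{Neukirch's argument with divisible coefficients}

\begin{lm}\label{lm:neukirch}
Let $K$ be totally imaginary and $S\supseteq S_p$ infinite. Let $H\subseteq\Gal_{K,S}$ be a subgroup with $\coh^2(H',\mu_{p^\infty})\cong\bQ_p/\bZ_p$ for every open subgroup $H'\subseteq H$. Then $H\subseteq D_{\bap}$ for some $\bap\in S_f(K_S)$.
\end{lm}

\begin{proof}
Adding the archimedean primes to $S$ does not change $K_S$. Write $B(k)$ for the $p$-primary part of the Brauer group of a field $k$. Let $E$ be the group of $S$-units of $K_S$, which is $p$-divisible, and let $L$ be a finite subextension of $K_S/K$. By \cite{NSW} 8.3.11, $\coh^1(\Gal_{L,S},E)$ is the $S$-class group $\Cl_S(L)$, and localization identifies the $p$-primary part of $\coh^2(\Gal_{L,S},E)$ with the kernel in \eqref{eq:brauer} below. As $\Cl_S(L)$ is finite, $\Cl_S(L)\otimes\bQ_p/\bZ_p=0$, so the Kummer sequences give
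\begin{equation}\label{eq:brauer}
\coh^2(\Gal_{L,S},\mu_{p^\infty})=\ker\Big(\bigoplus_{v\in S_f(L)}B(L_v)\xrightarrow{\ \sum\mathrm{inv}_v\ }\bQ_p/\bZ_p\Big).
\end{equation}

Let $F$ be the fixed field of $H$. For $v\in S_f(F)$ put $F_v=\bigcup L_v$, where $L$ runs through the finite subextensions of $F/K$. Then $\coh^2(H,\mu_{p^\infty})$ is the direct limit of the groups \eqref{eq:brauer}, and $B(F_v)=\varinjlim B(L_v)$. Restriction multiplies invariants by the degree, so $B(F_v)\neq0$ if and only if $p^\infty\nmid[F_v:K_v]$.

A non-zero class in $\coh^2(H,\mu_{p^\infty})$ comes from some finite level. At each higher level $L\subseteq F$, the primes where it is locally non-zero form a finite non-empty set, by \eqref{eq:brauer}. These sets form an inverse system. A point of its limit is a prime $v\in S_f(F)$ with $B(F_v)\ne0$.

Suppose $v$ has two extensions $v_1\ne v_2$ to the fixed field $F'$ of an open subgroup $H'\subseteq H$. Both $B(F'_{v_j})$ are non-zero by the degree criterion. The map
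\[ \coh^2(H',\mu_{p^\infty})\longrightarrow B(F'_{v_1})\times B(F'_{v_2}) \]
is surjective: a pair of local classes comes from a finite level which separates $v_1$ and $v_2$, and there we can use a third prime to make the sum of invariants zero. But no quotient of $\bQ_p/\bZ_p$ is a product of two non-zero groups. So $v$ has only one extension $\bap$ to $K_S$, and $H$ fixes it.
\end{proof}

\subsection{Additive characters}

For a number field $L$ put $X_p(L)=\Hom(\Gal_L,\bQ_p)$. By \cite{NSW} 10.3.20, its elements are unramified outside $S_p$, and
\begin{equation}\label{eq:rank}
r_2(L)+1\le\dim X_p(L)\le[L:\bQ],
\end{equation}
where $r_2(L)$ is the number of complex primes. For $\psi\in X_p(L)$ and a finite prime $v\nmid p$ put
\[ \psi[v]=\psi(\Frob_v)/f_v. \]
If $N/L$ is finite Galois, restriction identifies $X_p(L)$ with the $\Gal_{N/L}$-invariants of $X_p(N)$. Our normalization gives $\psi[w]=\psi[v]$ for every prime $w$ of $N$ over $v$. Also $(g\theta)[gw]=\theta[w]$ for $\theta\in X_p(N)$ and every automorphism $g$ of $N$.

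\subsection{Transport of Kummer extensions}

Assume the hypotheses of Theorem \ref{thm:main}. Put $p=p_1$, and use the given isomorphism to identify
\[ G=\Gal_{K_1,S_1}=\Gal_{K_2,S_2}. \]
Thus $G$ contains decomposition and inertia groups of primes of both fields. A homomorphism $\psi\colon G\to\bQ_p$ inflates to $\psi_1\in X_p(K_1)$ and to $\psi_2\in X_p(K_2)$.

\begin{prop}\label{prop:match}
For almost every $\fp\in S_{1,f}$ there is a prime $\fq$ of $K_2$, lying over the same rational prime $\ell\ne p$ as $\fp$, such that
\[ \psi_1[\fp]=\psi_2[\fq]\qquad\text{for all }\psi\in\Hom(G,\bQ_p). \]
\end{prop}

\begin{proof}
Let $\chi\colon G\to\bZ_p^\times$ describe the action on $\mu:=\mu_{p^\infty}\subseteq K_{1,S_1}$. For $\fp\in S_{1,f}\smallsetminus S_p$ choose a generator $\pi\in K_1$ of a positive power of $\fp$. The $p$-power roots of $\pi$ lie in $K_{1,S_1}$. A compatible system of them defines the Kummer cocycle $\kappa_\fp\colon G\to\bZ_p$, with $\kappa_\fp(gh)=\kappa_\fp(g)+\chi(g)\kappa_\fp(h)$, and hence a homomorphism
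\[ \rho_\fp=(\kappa_\fp,\chi)\colon G\longrightarrow\bZ_p\rtimes\bZ_p^\times. \]
Over $K_1$, the map $\rho_\fp$ is unramified outside $S_p\cup\{\fp\}$, and $\kappa_\fp$ is non-zero on inertia at $\fp$. In particular, the $\kappa_\fp$ are linearly independent over $\bZ_p$.

Let $R$ consist of the following primes of $K_2$: the archimedean ones, those over $p$, those over a prime $\ell$ for which $S_2$ fails $(\dagger)_\ell$, and those at which $\chi$ ramifies. Since $\bZ_p^\times$ is the product of a finite group and $\bZ_p$, the set $R$ is finite.

\smallskip\noindent
\emph{Step 1: for almost all $\fp$, the map $\rho_\fp$ ramifies at some prime $\fq\notin R$ of $K_2$.}
Let $T$ be the set of exceptions, and let $\Gamma\subseteq\bZ_p^T\rtimes\bZ_p^\times$ be the image of $G$ under $((\kappa_\fp)_{\fp\in T},\chi)$. Then $\Gamma$ is the Galois group of an extension of $K_2$ unramified outside $R$, and it has an open pro-$p$ subgroup. By Hermite's theorem this subgroup has only finitely many homomorphisms to $\bZ/p\bZ$, so it is finitely generated. Hence $\Gamma$ is topologically generated by some finite number $m$ of elements. A cocycle is determined by its values on generators, so linear independence gives $|T|\le m$.

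\smallskip
Fix such $\fp$ and $\fq$, and write $\rho=\rho_\fp$, $\kappa=\kappa_\fp$. As $\fq$ ramifies, it belongs to $S_2$. Let $\ell\ne p$ be its residue characteristic and $k=K_{2,\fq}$. Let $D\subseteq G$ be a decomposition group of $\fq$, so that $D$ is a quotient of $\Gal_k$. Let $I\subseteq\Gal_k$ be the inertia group and $\varphi\in\Gal_k$ a Frobenius lift.

\smallskip\noindent
\emph{Step 2: $D\subseteq D_{\bap}$ for some finite prime $\bap$ of $K_{1,S_1}$.}
Since $\chi$ is trivial on $I$, the restriction $\kappa\colon I\to\bZ_p$ is a non-zero homomorphism. It kills wild inertia, so the tame relation gives
\[ \chi(\varphi)\,\kappa(t)=\kappa(\varphi t\varphi^{-1})=\Nm\fq\cdot\kappa(t)\qquad(t\in I). \]
It follows that $\rho(D)$ is infinite and non-abelian, and that
\begin{equation}\label{eq:cyc}
\chi(\varphi)=\Nm\fq.
\end{equation}
Thus $\mu\cong\mu_{p^\infty}(\bar k)$ as a $\Gal_k$-module. The $p$-Sylow subgroups of $I$ and of $\Gal_k/I$ are isomorphic to $\bZ_p$. The map $\kappa$ is injective on the former, and $\chi$ is injective on the latter by \eqref{eq:cyc}. So the kernel of $\Gal_k\to D$ has order prime to $p$. If $D'\subseteq D$ is open with preimage $\Gal_{k'}$, inflation therefore gives
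\[ \coh^2(D',\mu)\cong\coh^2(\Gal_{k'},\mu_{p^\infty}(\bar k))\cong\bQ_p/\bZ_p. \]
Now apply Lemma \ref{lm:neukirch} to $(K_1,S_1)$; the set $S_1$ is infinite by (B).

\smallskip\noindent
\emph{Step 3: conclusion.}
By Lemma \ref{lm:wild} for $(K_2,S_2)$, the inclusion $D\subseteq D_{\bap}$ forces $\bap$ to lie over $\ell$. As $\rho(D_{\bap})$ is non-abelian, $\rho$ ramifies at $\bap$. Since $\ell\neq p$, this shows that $\bap$ lies over $\fp$.

Let $\psi\in\Hom(G,\bQ_p)$, and let $\log$ be the $p$-adic logarithm. On $D_{\bap}$ we have
\[ (\log\ell)\cdot\psi=\psi_1[\fp]\cdot\log\chi, \]
because both sides are unramified homomorphisms with the same value at $\Frob_\fp$. Evaluate this at the image of $\varphi$ in $D\subseteq D_{\bap}$. By \eqref{eq:cyc}, and since $\log\ell\ne0$, we get $\psi(\varphi)=f_\fq\,\psi_1[\fp]$, as required.
\end{proof}

\section{Recovering the field}\label{sec:field}

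\subsection{Vanishing of a trace}

\begin{lm}\label{lm:trace}
Let $N/K$ be a Galois extension of number fields and $\theta\in X_p(N)$. Suppose that every prime $\fp$ in some set of positive upper density in $K$ has an extension $w$ to $N$ with $\theta[w]=0$. Then $\sum_{g\in\Gal_{N/K}}g\theta=0$.
\end{lm}

\begin{proof}
Passing to a subset of positive upper density, we may assume that all these $w$ have the same decomposition group $C\subseteq\Gal_{N/K}$. Let $L$ be its fixed field. The prime $u=w|_L$ has the same norm as $\fp$, so the primes $u$ have positive upper density in $L$. The character $\eta=\sum_{c\in C}c\theta$ lies in $X_p(L)$, and
\[ \eta[u]=\sum_{c\in C}\theta[c^{-1}w]=|C|\cdot\theta[w]=0. \]
If $\eta$ were non-zero, all the $u$ would split completely in the $\bZ_p$-extension of $L$ defined by $\eta$, contrary to Chebotarev's theorem. So $\eta=0$. Now sum $g\eta$ over representatives $g$ of $\Gal_{N/K}/C$.
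\end{proof}

\subsection{Counting $\bZ_p$-extensions}

\begin{lm}\label{lm:rank}
Let $L$ be a totally imaginary number field and $K\subseteq L$ a subfield. If $\dim X_p(L)\le\dim X_p(K)$ for some prime $p$, then $K=L$.
\end{lm}

\begin{proof}
Otherwise \eqref{eq:rank} gives $\dim X_p(K)\le[K:\bQ]\le\frac12[L:\bQ]=r_2(L)<\dim X_p(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Keep $p=p_1$, and let $N$ be a finite Galois extension of $\bQ$ containing $K_1$ and $K_2$. For almost every $\fp\in S_{1,f}$, choose $\fq$ as in Proposition \ref{prop:match} and a prime $w$ of $N$ over $\fp$. Since $\fp$ and $\fq$ lie over the same rational prime, there is $\tau\in\Gal_{N/\bQ}$ with $\tau^{-1}w$ over $\fq$. By (B), a single $\tau$ serves for a set of $\fp$ of positive upper density. Fix this $\tau$.

As $S_p\subseteq S_1$, every element of $X_p(K_1)$ is of the form $\psi_1$ with $\psi\in\Hom(G,\bQ_p)$. For the primes just selected we have
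\[ (\psi_1-\tau\psi_2)[w]=\psi_1[\fp]-\psi_2[\fq]=0. \]
Lemma \ref{lm:trace} for $N/K_1$ therefore yields
\[ [N:K_1]\,\psi_1=\Big(\sum_{g\in\Gal_{N/K_1}}g\Big)\,\tau\psi_2. \]
Because $K_1/\bQ$ is Galois, the sum in parentheses is central in the group ring of $\Gal_{N/\bQ}$. Since $\tau\psi_2$ is fixed by $\Gal_{N/\tau K_2}$, so is $\psi_1$. It is also fixed by $\Gal_{N/K_1}$. Hence $X_p(K_1)=X_p(K_1\cap\tau K_2)$, and Lemma \ref{lm:rank} gives $K_1\subseteq\tau K_2$.

In particular, $\tau K_2$ is totally imaginary. As $S_2$ contains all primes over $p_2$, we have
\[ \dim X_{p_2}(\tau K_2)=\dim X_{p_2}(K_2)=\dim\Hom(G,\bQ_{p_2})\le\dim X_{p_2}(K_1). \]
Lemma \ref{lm:rank}, now for the prime $p_2$, gives $K_1=\tau K_2$. \qed

\end{document}
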